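\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{keylemma}[thm]{Key Lemma}
\newtheorem{main}[thm]{Main Theorem}
\newtheorem{mainp}[thm]{Main Theorem in Prime Characteristic}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainthmp}{Main Theorem in Prime Characteristic}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{thm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\s}{\mathfrak{s}}
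\newcommand{\q}{\mathfrak{q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pH}{{}^p\mathcal{H}}
\newcommand{\pD}{{}^pD}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\LC}[3]{H^{#1}_{#2}(#3)}

\begin{document}

\title[Local cohomology with support in nullcones]{Local cohomology with support in nullcones\\ of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a reductive group $G$ act linearly on $R=k[V]$, let $d=\dim R^G$, and let $I$ be the ideal generated by the invariants of positive degree. Let $c$ be the codimension of the union of the non-closed orbits in $V$. In characteristic zero, we prove that $H^d_I(R)$ always has a unique simple $D$-module quotient, and that it is the injective hull of $k$ if and only if $c\geq 2$. If $2\le c<\infty$, the next nonzero module has index exactly $d-c+1$. For $i<d$, every subquotient of $H^i_I(R)$ has depth greater than $d-i$ at the origin, and this bound is sharp. In prime characteristic, we determine exactly when $H^i_I(R)$ has a composition factor supported at the origin. These results sharpen a theorem of Witt and remove its hypothesis on the support.
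\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
Let $G$ be a linearly reductive group acting linearly on a polynomial ring $R$ over a field $k$ of characteristic zero. Write $\m$ for the homogeneous maximal ideal, $d$ for $\dim R^G$, and $I$ for the ideal generated by the invariants in $\m$. The Main Theorem of Witt \cite{Witt} says that $d$ is the largest index with $\LC{d}{I}{R}\neq0$, and that $\m$ is not associated to $\LC{i}{I}{R}$ for $i<d$. It also says that \emph{if} $\LC{d}{I}{R}$ is supported only at $\m$, then its socle is a simple $G$-module, and $\LC{d}{I}{R}$ is the tensor product of this socle with the injective hull $E$ of $k$. For $SL_r$ acting on $r\times s$ matrices with $r<s$, where $I$ is the ideal of maximal minors, Witt verified the support condition. She then showed by a separate argument that the socle is one-dimensional, and found all nonvanishing indices.

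Determinantal ideals are now well understood, through work of Raicu, Weyman, and Witt \cite{RWW,RW}, of L\H{o}rincz and Raicu \cite{LR}, and, over $\mathbb{Z}$, of Lyubeznik, Singh, and Walther \cite{LSW}. The top module for the nullcones of the classical groups is studied, also in prime characteristic, in \cite{JPSW,BMM}. For general groups, the closest result is due to Van den Bergh \cite{VdB99}. It gives a $D$-module filtration of each $\LC{i}{I}{R}$ for connected $G$, under an additional hypothesis on the representation. Our aim is to find the exact form of Witt's theorem, with no condition on the support or on the representation.

\subsection{Main Results}

\begin{hypothesis}\label{hyp}
Let $k$ be an algebraically closed field, $V$ a $k$-vector space of dimension $n$, and $G\subseteq GL(V)$ a closed subgroup whose identity component $G^\circ$ is reductive. Let $R=k[V]$, with homogeneous maximal ideal $\m$ and ring of differential operators $D$, and let $E=E_R(k)$. Let $d=\dim R^G$, let $I=(\m\cap R^G)R$, and let $N\subseteq V$ be the zero set of $I$. Finally, let $c$ be the codimension in $V$ of the union of the non-closed orbits, with $c=\infty$ if all orbits are closed.
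\end{hypothesis}

Passing to the image of $G$ in $GL(V)$ loses nothing, and local cohomology commutes with extension of the field. Neither $d$, $c$, nor $N$ changes if $G$ is replaced by $G^\circ$. We write $\g$ for the Lie algebra of $G$, and $\det$ for the top exterior power of a representation.

\begin{mainthm}[\ref{main}]
Assume Hypothesis \ref{hyp}, with $k$ of characteristic zero.
\begin{enumerate}
\item If $i<d$ and $M$ is a $D$-module subquotient of $\LC{i}{I}{R}$, then $\LC{j}{\m}{M}=0$ for all $j\le d-i$, and $\dim R/\p>d-i$ for every associated prime $\p$ of $M$.
\item The $D$-module $\LC{d}{I}{R}$ has a unique simple quotient, and no other composition factor is isomorphic to $E$. This quotient is $E$ if and only if $c\ge1$ and the normalizer in $G^\circ$ of the Lie algebra $\h$ of a generic stabilizer acts trivially on $\det\h$.
\item The following are equivalent: \textup{(a)} $c\ge2$; \textup{(b)} $\LC{d}{I}{R}\cong E$; \textup{(c)} $\LC{d}{I}{R}$ is supported only at $\m$; \textup{(d)} $\m$ is an associated prime of $\LC{d}{I}{R}$. When they hold, $\LC{d}{I}{R}\cong\LC{n}{\m}{R}\otimes_k\det\g$ as $R[G]$-modules, so the socle is $\det V\otimes_k\det\g$.
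\item If $2\le c<\infty$, then $\LC{i}{I}{R}=0$ for $d-c+1<i<d$, and $\LC{d-c+1}{I}{R}\ne0$.
\end{enumerate}
\end{mainthm}

Witt's statement for $i<d$ is the case $j=0$, $M=\LC{i}{I}{R}$ of (1), and the bounds in (1) are attained for every pair $1\le i<d$ (Remark \ref{sharp}). Part (3) turns her hypothesis into an equivalent geometric condition, and shows that her simple socle is always one explicit character. For maximal minors with $2\le r<s$, one has $c=s-r+1$, so (3) and (4) recover her description of the top module and her second nonvanishing index $(r-1)(s-r)+1$. Corollary \ref{duality} describes further modules by a duality. We do not list all composition factors of the lower modules.

In prime characteristic, taking invariants is no longer exact, and the method of \cite{Witt} is unavailable. Her conclusion about $\m$ nevertheless holds for every reductive group.

\begin{mainthmp}[\ref{mainp}]
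Assume Hypothesis \ref{hyp}, with $k$ of characteristic $p>0$. Then $\LC{i}{I}{R}$ has a $D$-module composition factor supported only at $\m$ if and only if $i=d$, the group $G^\circ$ is a torus, and $c\ge1$. In particular, $\m$ is not associated to $\LC{i}{I}{R}$ for $i<d$, nor for any $i$ if $G^\circ$ is not a torus.
\end{mainthmp}

The Main Theorem rests on Key Lemma \ref{key}, which computes the Fourier transform of the whole complex $R\Gamma_I(R)$. Its stalk at $\xi\in V^*$ is zero if the orbit of $\xi$ is not closed, and is a line in degree $-\dim G\xi$ otherwise. Two precedents for such a statement are Springer's theorem that the Fourier transform exchanges the nilpotent cone of a finite Lie algebra with the Steinberg function \cite{Springer}, and Gyoja's computation of Fourier transforms on prehomogeneous vector spaces \cite{Gyoja}. Our proof uses the convexity of Kempf and Ness \cite{KN} on a symmetric space. The idea of computing local cohomology along $N$ from convex sets attached to unstable vectors is due to Van den Bergh \cite{VdB91,VdB99}, who works in the spherical building.

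\subsection{Outline}
Section \ref{fourier} recalls what we need about $D$-modules and Fourier transforms. Section \ref{orbits} contains lemmas on closed orbits and on convex sets of norms. Key Lemma \ref{key} and Main Theorem \ref{main} are proved in Section \ref{proofmain}. Section \ref{proofp}, which is independent of Sections \ref{fourier}--\ref{proofmain}, treats prime characteristic.

\section{$D$-modules and Fourier transforms}\label{fourier}

\begin{rem}[Reduction to the complex numbers]\label{reduction}
In characteristic zero, $G\subseteq GL(V)$ is defined over an algebraically closed subfield $k_0$ of $k$ that embeds in $\CC$. The local cohomology modules over $k_0$ have finite length as $D$-modules \cite{Lyu}. A simple $D$-module over $k_0$ has endomorphism ring $k_0$ by Quillen's lemma, so it stays simple under every field extension. Local cohomology, and $\Hom_D$ between finitely generated modules, also commute with field extension. Part (1) of the Main Theorem can be checked on composition factors. Hence each part holds over $k$ if and only if it holds over $\CC$, and we take $k=\CC$ until Section \ref{proofp}.
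\end{rem}

Sheaves are sheaves of $\CC$-vector spaces in the classical topology. For a locally closed set $Z$, we write $\CC_Z$ for the constant sheaf on $Z$ extended by zero. We write $\cH^i$ and $\pH^i$ for ordinary and perverse cohomology. A constructible complex lies in $\pD^{\le m}$ when its $\cH^i$ has support of dimension at most $m-i$ for all $i$.

\begin{rem}[Riemann--Hilbert correspondence]
The de Rham functor $\DR$ is an equivalence from regular holonomic $D$-modules to algebraically constructible perverse sheaves on $V$. It preserves supports, and its derived version commutes with local cohomology and duality \cite[Chapter 7]{HTT}. Thus
\[\DR(\LC{i}{I}{R})=\pH^i(R\Gamma_N\CC_V[n])\quad\text{and}\quad\DR(E)=\CC_{\{0\}}.\]
These perverse sheaves and their subquotients are \emph{monodromic}: their cohomology sheaves are locally constant along the orbits of scaling by $\CC^*$.
\end{rem}

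\begin{defn}[Fourier--Sato transform]
Let $F$ and $F'$ be real vector spaces in duality, and let $\cF$ be a complex on $F$ that is locally constant along rays. Its \emph{Fourier--Sato transform} $\cF^\wedge$ is obtained by pulling $\cF$ back to $\{(x,y)\in F\times F' \mid \langle x,y\rangle\le0\}$ and taking the derived direct image with proper supports to $F'$. We pair $V$ with $W=V^*$ by $\operatorname{Re}\xi(v)$, and put $\Phi(\cF)=\cF^\wedge[n]$.
\end{defn}

\begin{thm}[{\cite[3.7.14, 5.5.5, 10.3.18]{KS}, \cite[\S\S6--7]{Bry}}]\label{FS}\
\begin{enumerate}
\item If $f$ is a real linear map with transpose $f^t$, then $(f^!\cF)^\wedge\cong Rf^t_*(\cF^\wedge)$.
\item The functor $\Phi$ is an equivalence between monodromic algebraically constructible complexes on $V$ and on $W$, and it commutes with $\pH^i$. On regular holonomic modules with monodromic de Rham complex, it corresponds to the Fourier transform of modules over the Weyl algebra. Moreover, $\Phi(\CC_{\{0\}})=\CC_W[n]$.
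\item Such a complex $\cF$ and $\Phi(\cF)$ have the same singular support in $V\times W$.
\end{enumerate}
\end{thm}

\begin{lem}\label{depth}
Let $M$ be a nonzero $D$-module subquotient of some $\LC{i}{I}{R}$. Suppose that the support of $\cQ=\Phi(\DR M)$ has dimension at most $t$. Then $\LC{j}{\m}{M}=0$ for $j<n-t$, and $\dim R/\p\ge n-t$ for each associated prime $\p$ of $M$.
\end{lem}

\begin{proof}
Applying Theorem \ref{FS} (1) to $\{0\}\hookrightarrow V$ shows that $\LC{j}{\m}{M}$ is a sum of $\dim H^{j-n}(W,\cQ)$ copies of $E$. Since $\cQ$ is perverse, its cohomology sheaves vanish in degrees below $-t$. This gives the first claim.

The singular support of $\DR M$ has dimension $n$. It lies in $\Supp M\times\Supp\cQ$ by Theorem \ref{FS} (3), so $\dim\Supp M\ge n-t$. Apply this to the $D$-submodule $\LC{0}{\p}{M}$, whose support is the zero set of $\p$.
\end{proof}

\begin{lem}\label{slice}
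If $\cF$ is a constructible sheaf on $W$, placed in degree zero, then the support of $\pH^m(\cF)$ has dimension at most $m$. The dimension is at most $m-1$ if $\cF$ is the extension by zero of a local system on a smooth irreducible subvariety $U$ with $\dim U>m$.
\end{lem}

\begin{proof}
Fix a Whitney stratification adapted to $\cF$ (and to $U$). Choose a stratum of maximal dimension $y$ in the support of $\pH^m(\cF)$, and a small normal slice $T$ to it. Restriction to $T$ followed by the shift $[-y]$ is exact for the perverse $t$-structures, so $\pH^{m-y}(\cF|_T)\neq0$.

The sheaf $\cF|_T$ has no perverse cohomology in negative degrees, and its $\pH^0$ is its subsheaf of sections with finite support. Hence $y\le m$, and equality requires a nonzero section with finite support. In the second case, if $y=m$, then $U\cap T$ is empty or a manifold of positive dimension, so there is no such section.
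\end{proof}

\section{Preliminaries on Closed Orbits}\label{orbits}

In this section $G$ is connected, of dimension $\rho$. Let $K$ be a maximal compact subgroup, and write $\g=\kk\oplus\s$ with $\s=\sqrt{-1}\,\kk$. Fix a $K$-invariant Hermitian norm on $V$, and give $W$ the dual norm. Call a complex subalgebra $\h\subseteq\g$ \emph{adapted} if $\h=(\h\cap\kk)\oplus(\h\cap\s)$.

The Hermitian form gives a conjugate-linear isomorphism $V\to W$ that intertwines the two actions up to the Cartan involution of $G$. Therefore $d$, $c$, and the condition on $\h$ in part (2) of the Main Theorem may all be computed on $W$.

Let $\pi:W\to W/\!/G$ be the quotient map. It sends closed $G$-stable sets to closed sets. Each fiber contains exactly one closed orbit, which lies in the closure of every other orbit in the fiber.

\begin{defn}[Closed orbits of a given dimension]
Let $Z_j\subseteq W$ be the union of the closed orbits of dimension $j$. Let $\ell$ be the largest $j$ with $Z_j\neq\emptyset$, and put $U=Z_\ell$. Let $e$ be the codimension of $\pi(\bigcup_{j<\ell}Z_j)$ in $W/\!/G$, with $e=\infty$ if this set is empty.
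\end{defn}

\begin{lem}\label{closed}\
\begin{enumerate}
\item Each $Z_j$ is smooth and locally closed. For $\xi\in Z_j$, there is a continuous map $\eta\mapsto g_\eta\in G$, defined near $\xi$ in $Z_j$, such that the stabilizer algebra $\g_\eta$ equals $\Ad(g_\eta)\g_\xi$.
\item The set $U$ is irreducible of dimension $\ell+d$, and $\overline U$ contains every closed orbit. Also $e\ge1$, and $\dim Z_j\le j+d-e$ for $j<\ell$.
\item We have $c\ge1$ if and only if $\overline U=W$. In that case $B=W\setminus U$ is closed of codimension $c$, and $c\le e$. If moreover $B\ne\emptyset$, the union of the closed orbits in $B$ has dimension less than $\dim B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $W_{\le j}$ be the closed set of points whose orbit has dimension at most $j$. Then $Z_j=W_{\le j}\setminus\pi^{-1}\pi(W_{\le j-1})$ is open in $W_{\le j}$. For $\xi\in Z_j$, the stabilizer $H$ is reductive by Matsushima's theorem, so $\g\xi$ has an $H$-stable complement $S$ in $W$. The equivariant map $G\times^HS\to W$, $[g,w]\mapsto g(\xi+w)$, is a local isomorphism at $[1,0]$, and so it preserves stabilizer algebras near that point. Thus $W_{\le j}$ is identified near $\xi$ with $G\times^HS^{H^\circ}$. A local section of $G\to G/H$ supplies $g_\eta$.

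(2) Some irreducible component of some $Z_j$ dominates $W/\!/G$; let $C$ be its closure. Then $C$ is $G$-stable and $\pi(C)=W/\!/G$, so $C$ contains every closed orbit. As $C\subseteq W_{\le j}$, we get $j=\ell$ and $C=\overline U$. The set $\pi(\bigcup_{j<\ell}Z_j)=\pi(W_{\le\ell-1})$ is closed and misses $\pi(U)$, so $e\ge1$. The dimension statements hold because the nonempty fibers of $\pi|_{Z_j}$ are single orbits.

(3) The first claim follows from (2). If $\overline U=W$, then $\ell=n-d$ and $B=\pi^{-1}\pi(W_{\le\ell-1})$. Suppose $B\neq\emptyset$. All fibers of $\pi$ have dimension at least $n-d$, so $\dim B\ge n-e$. By (2), the closed orbits in $B$ fill a set of dimension at most $n-e-1$. The rest of $B$ is the union of the non-closed orbits, so $B$ has codimension $c$.
\end{proof}

\begin{defn}[The space of norms]
Let $X=G/K$, a manifold diffeomorphic to $\RR^\rho$. For $x=gK$, put $\|v\|_x=\|g^{-1}v\|$ on $V$ and $\|\xi\|_x=\|g^{-1}\xi\|$ on $W$. These norms are dual to each other. Define
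\[\nu(v)=\inf_{x\in X}\|v\|_x\quad\text{and}\quad X(\xi,s)=\{x\in X\mid\|\xi\|_x\le s\}.\]
For an adapted subalgebra $\h$, let $X_\h=\exp(\h\cap\s)K/K$. It is a closed submanifold diffeomorphic to $\RR^{\dim\h}$.
\end{defn}

\begin{rem}[Convexity]\label{convex}
For each $g\in G$, the map $\alpha\mapsto g\exp(\alpha)K$ is a diffeomorphism $\s\to X$. Elements of $\s$ act by Hermitian operators, so along a line through $0$ in $\s$ the function $\|v\|_x^2$ has the form $\sum a_ie^{\mu_it}$ with $a_i\ge0$, and is convex. Hence any open or closed sublevel set of $\|v\|_x$ or $\|\xi\|_x$ that contains $gK$ is star-shaped in these coordinates.

We also use the theorem of Kempf and Ness \cite{KN}, \cite[\S4]{RS}: a vector of minimal norm in its orbit has a closed orbit and an adapted stabilizer algebra.
\end{rem}

\begin{lem}\label{nu}
The function $\nu$ is continuous, and its zero set is $N$.
\end{lem}

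\begin{proof}
The norm attains its minimum on $\overline{Gv}$, and by Kempf--Ness it does so on the closed orbit. So $\nu$ is constant on the fibers of $V\to V/\!/G$, and it vanishes exactly on $N$. It is upper semicontinuous, being an infimum of continuous functions.

Suppose that $v_i\to v$ and $\nu(v_i)\to a$. After passing to a subsequence, there are $g_i\in G$ such that $g_iv_i$ converges to a vector $w$ of norm $a$. All invariants agree on $v$ and $w$, so $\nu(v)=\nu(w)\le a$.
\end{proof}

\begin{lem}\label{sublevel}
Let $\xi\in W$.
\begin{enumerate}
\item If $G\xi$ is not closed, then $H^*_c(X(\xi,s))=0$ for all $s$.
\item Suppose that $G\xi$ is closed, $\h=\g_\xi$ is adapted, and $s\ge\|\xi\|$. Then $X_\h\subseteq X(\xi,s)$, and restriction $H_c^*(X(\xi,s))\to H^*_c(X_\h)$ is an isomorphism.
\item If $s'\ge s\ge\|\xi\|$, then restriction $H^*_c(X(\xi,s'))\to H^*_c(X(\xi,s))$ is an isomorphism. If $G\xi$ is closed, both sides are one-dimensional and sit in degree $\dim\g_\xi$.
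\end{enumerate}
\end{lem}

\begin{proof}
(1) By the Hilbert--Mumford criterion \cite[Theorem 1.4]{Kempf}, there is a one-parameter subgroup $\lambda$ such that $\lim_{t\to0}\lambda(t)\xi$ exists and lies outside $G\xi$. Since $X(g\xi,s)=gX(\xi,s)$, we may assume that $\lambda$ maps the unit circle into $K$. Then its weight spaces $W_m$ are orthogonal.

Let $P$ be the parabolic subgroup of those $g$ for which $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$ exists. For $g\in P$, the limit of $\lambda(t)g^{-1}\xi$ also exists and lies outside $G\xi$. Thus $g^{-1}\xi=\sum_{m\ge0}\eta_m$ with $\eta_m\in W_m$, and $\eta_m\neq0$ for some $m>0$.

We have $X=P/(P\cap K)$, and $P\cap K$ centralizes $\lambda$. Hence $\tau\cdot gK=g\lambda(e^\tau)K$, for $g\in P$, defines an action of $\RR$ on $X$. Let $\chi$ be the determinant of the action of $P$ on $\bigoplus_{m>0}W_m$, so that $\chi(\lambda(t))=t^a$ with $a>0$. The function $b(gK)=a^{-1}\log|\chi(g)|$ satisfies $b(\tau\cdot x)=b(x)+\tau$. It therefore identifies $X$ with $b^{-1}(0)\times\RR$, the fibers over $b^{-1}(0)$ being the $\RR$-orbits. On such an orbit,
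\[\|\xi\|^2_{\tau\cdot gK}=\sum_{m\ge0}e^{-2m\tau}\|\eta_m\|^2\]
is decreasing in $\tau$, and is unbounded as $\tau\to-\infty$. So each fiber of $X(\xi,s)\to b^{-1}(0)$ is empty or a closed half-line. These have no compactly supported cohomology, and (1) follows by base change.

(2) Let $H=G_\xi^\circ$, and let $\q$ be the orthogonal complement of $\h\cap\s$ in $\s$ for the trace form. By Mostow's decomposition \cite{Mostow}, the map
\[(\h\cap\s)\times\q\to X,\qquad(\beta,\alpha)\mapsto\exp(\beta)\exp(\alpha)K,\]
is a homeomorphism. It identifies $X(\xi,s)$ with $(\h\cap\s)\times Q$, where $Q$ is the set of $\alpha\in\q$ with $\|\exp(-\alpha)\xi\|\le s$. This set is closed, and star-shaped about $0$.

Since $G\xi$ is closed, the orbit map $G/H\to W$ is proper. So $X(\xi,s)$ is the $H$-saturation of a compact set. The continuous function $|\alpha|$ on $X$ is $H$-invariant, because $H=\exp(\h\cap\s)(H\cap K)$ and $H\cap K$ acts on $\q$ by isometries. It is therefore bounded on $X(\xi,s)$. Thus $Q$ is compact and contractible, which proves (2).

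(3) For a non-closed orbit, use (1). For a closed orbit, apply (2) to a vector of minimal norm in $G\xi$.
\end{proof}

\section{Proof of the Main Theorem}\label{proofmain}

We keep the notation of Section \ref{orbits}, applied to $G^\circ$, and we assume that $G=G^\circ$ except when computing the socle. Put
\[\cS=\Phi(R\Gamma_N\CC_V[n])\quad\text{and}\quad\cP^i=\pH^i(\cS).\]
By Theorem \ref{FS}, the $D$-module subquotients of $\LC{i}{I}{R}$ correspond to the perverse subquotients of $\cP^i$, and $E$ corresponds to $\CC_W[n]$.

\begin{keylemma}\label{key}
For every $j$, the sheaf $\cH^{-j}(\cS)$ is the extension by zero of a local system $L_j$ of rank one on $Z_j$.
\end{keylemma}

\begin{proof}
Let $\Omega=\{(v,t)\in V\times\RR\mid t>\nu(v)\}$, an open cone. By Lemma \ref{nu}, the map $(v,t)\mapsto(v,t-\nu(v))$ is a homeomorphism taking $\Omega$ to an open half-space. Therefore $\CC_\Omega=R\Gamma_{\overline\Omega}\,\CC_{V\times\RR}$. If $\iota:V\to V\times\RR$ is the inclusion of $\{t=0\}$, then $\iota^{-1}(\overline\Omega)=N$, so
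\begin{equation}\label{k1}
\iota^!\CC_\Omega\cong R\Gamma_N\CC_V[-1].
\end{equation}

Write $\pr$ for any projection that forgets the factor $X$, and consider
\[\cU=\{(x,v,t)\mid\|v\|_x<t\}\quad\text{and}\quad\cZ=\{(x,\xi,s)\mid\|\xi\|_x\le s\}.\]
The open set $\cU$ projects onto $\Omega$, and its fibers are contractible open subsets of $X$ by Remark \ref{convex}. After orienting $X$, integration along the fibers gives
\begin{equation}\label{k2}
R\pr_!\CC_\cU\cong\CC_\Omega[-\rho].
\end{equation}

Pair $V\times\RR$ with $W\times\RR$ by $\operatorname{Re}\xi(v)-ts$. For fixed $(x,\xi,s)$, consider the set
\[\{(v,t)\mid\|v\|_x<t,\ \operatorname{Re}\xi(v)-ts\le0\}.\]
If $\|\xi\|_x\le s$, it is the whole open convex cone $\{\|v\|_x<t\}$, of dimension $2n+1$. Otherwise it is empty or homeomorphic to a closed half-space, and has no compactly supported cohomology. Integrating first over $(v,t)$ and then over $x$, we obtain
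\begin{equation}\label{k3}
(R\pr_!\CC_\cU)^\wedge\cong\cT[-2n-1],\quad\text{where }\cT=R\pr_!\CC_\cZ.
\end{equation}
The transpose of $\iota$ is the projection $q:W\times\RR\to W$. So \eqref{k1}--\eqref{k3} and Theorem \ref{FS} (1) give
\[\cS\cong Rq_*\cT[\rho].\]

To compute this direct image, fix $s_0>0$ and work over the ball $O=\{\xi\mid\|\xi\|<s_0\}$. Let $\cT_0$ be the restriction of $\cT$ to $O\times\{s_0\}$. Its stalk at $\xi$ is $R\Gamma_c(X(\xi,s_0))$. The closed subset $\cZ'=\{\|\xi\|_x\le s_0\le s\}$ of $\cZ$ gives a triangle
\[\cT'\to\cT\to\cT_0\boxtimes\CC_{[s_0,\infty)}\to,\qquad\cT'=R\pr_!\CC_{\cZ\setminus\cZ'}.\]
By Lemma \ref{sublevel} (3), the stalks of $\cT'$ vanish where $s\ge s_0$. So $\cT'$ is supported on $O\times[0,s_0]$, which is proper over $O$. The stalk of $Rq_*\cT'$ at $\xi$ is therefore the compactly supported cohomology of $\{(x,s)\mid\|\xi\|_x\le s<s_0\}$. This is zero, since each fiber over $X$ is empty or a half-open interval. We conclude that
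\begin{equation}\label{k4}
\cS|_O\cong\cT_0[\rho].
\end{equation}
By Lemma \ref{sublevel}, the stalk $\cS_\xi$ is zero if $G\xi$ is not closed. Otherwise it is a line in degree $\dim\g_\xi-\rho=-\dim G\xi$.

It remains to prove local constancy along $Z_j$. By Lemma \ref{closed} (1) and Kempf--Ness, on a small open set $O'\subseteq Z_j$ we can write $\g_\eta=\Ad(g_\eta)\h$, with $\h$ adapted and $g_\eta$ continuous. Take $s_0$ larger than $\|\eta\|$ and $\|g_\eta^{-1}\eta\|$ for all $\eta\in O'$. The closed subsets $g_\eta X_\h\subseteq X(\eta,s_0)$ form a trivial family over $O'$, and restriction to it is a morphism $\cT_0|_{O'}\to\CC_{O'}[-\dim\h]$. By Lemma \ref{sublevel} (2), it is an isomorphism on stalks.
\end{proof}

Write $L=L_\ell$. The stabilizer algebras of points of $U$ are all conjugate, by Lemma \ref{closed}. Let $\h$ be an adapted one, and let $\Gamma$ be its normalizer in $G$. As $\Gamma$ is stable under the Cartan involution, it is reductive, and $\Gamma\cap K$ is Zariski dense in it.

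\begin{lem}\label{monodromy}
Suppose that $c\ge1$. Then $L$ is constant if and only if $\Gamma$ acts trivially on $\det\h$. If $c\ge2$, then $\h=0$.
\end{lem}

\begin{proof}
Here $U$ is Zariski open in $W$. So $U'=\{\eta\in U\mid\h\eta=0\}$ is Zariski open in a vector space, and is connected. The action map $G\times U'\to U$ has local sections by Lemma \ref{closed} (1), and its fibers are the orbits of the action $\gamma\cdot(g,\eta)=(g\gamma^{-1},\gamma\eta)$ of $\Gamma$.

By the end of the previous proof, the fiber of $L$ at $g\eta$ is $H_c^{\dim\h}(gX_\h)$. An orientation of $X_\h$ thus trivializes the pullback of $L$ to the connected space $G\times U'$, and $L$ is constant exactly when this trivialization is $\Gamma$-invariant. The group $\Gamma$ rescales the trivialization by a character of its component group. An element $\gamma\in\Gamma\cap K$ preserves $X_\h$, and multiplies its orientation by $\det(\Ad\gamma|_{\h\cap\s})=\det(\Ad\gamma|_\h)$. This proves the first claim.

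If $c\ge2$, the equivariant morphism $U\to G/\Gamma$, $\eta\mapsto\g_\eta$, extends to $W$, because $G/\Gamma$ is affine and $W\setminus U$ has codimension at least two. The image of $0$ is $G$-fixed, so $\Gamma=G$. Then $\h$ kills $U$, hence all of $W$, and so $\h=0$.
\end{proof}

\begin{main}\label{main}
Assume Hypothesis \ref{hyp}, with $k$ of characteristic zero.
\begin{enumerate}
\item If $i<d$ and $M$ is a $D$-module subquotient of $\LC{i}{I}{R}$, then $\LC{j}{\m}{M}=0$ for all $j\le d-i$, and $\dim R/\p>d-i$ for every associated prime $\p$ of $M$.
\item The $D$-module $\LC{d}{I}{R}$ has a unique simple quotient, and no other composition factor is isomorphic to $E$. This quotient is $E$ if and only if $c\ge1$ and the normalizer in $G^\circ$ of the Lie algebra $\h$ of a generic stabilizer acts trivially on $\det\h$.
\item The following are equivalent: \textup{(a)} $c\ge2$; \textup{(b)} $\LC{d}{I}{R}\cong E$; \textup{(c)} $\LC{d}{I}{R}$ is supported only at $\m$; \textup{(d)} $\m$ is an associated prime of $\LC{d}{I}{R}$. When they hold, $\LC{d}{I}{R}\cong\LC{n}{\m}{R}\otimes_k\det\g$ as $R[G]$-modules, so the socle is $\det V\otimes_k\det\g$.
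\item If $2\le c<\infty$, then $\LC{i}{I}{R}=0$ for $d-c+1<i<d$, and $\LC{d-c+1}{I}{R}\ne0$.
\end{enumerate}
\end{main}

\begin{proof}
By Remark \ref{reduction}, we may take $k=\CC$.

For (1), note that $\cS$ is a successive extension of the complexes $\cH^{-j}(\cS)[j]$ with $j\le\ell$. So the support of $\cP^i$ lies in the union of the supports of the $\pH^{i+j}(\cH^{-j}\cS)$. Each of these has dimension at most $i+\ell-1$ by Lemma \ref{slice}. For $j<\ell$ we use its first statement. For $j=\ell$ we use its second statement, Key Lemma \ref{key}, and the inequality $\dim U=\ell+d>\ell+i$. Since $n-\ell\ge d$, Lemma \ref{depth} with $t=i+\ell-1$ gives (1).

For (2), Lemma \ref{closed} shows that the support of $\cH^{-j}(\cS)$ has dimension at most $j+d$, with equality only for $j=\ell$. Thus $\cS[d]\in\pD^{\le0}$. Also $\cS[d]$ is supported on $\overline U$, and restricts to $L[\dim U]$ on $U$. Hence $\IC(\overline U,L)$ occurs exactly once in $\cP^d$, and all other composition factors have smaller support.

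Let $\cQ$ be a simple quotient of $\cP^d$, with support $Y$ of dimension $y$. The fiber of the composite $\cS[d]\to\cP^d\to\cQ$ lies in $\pD^{\le0}$. So $\cH^{d-y}(\cS)\to\cH^{-y}(\cQ)$ is surjective at a general point of $Y$. The support of $\cH^{d-y}(\cS)$ therefore has dimension at least $y$, which forces $y=\ell+d$ and $\cQ=\IC(\overline U,L)$. As this factor occurs only once, $\cP^d$ has a unique maximal subobject. Finally, $\CC_W[n]$ has full support, so it can occur only as this quotient. It does so exactly when $\overline U=W$ and $L$ is constant. Lemmas \ref{closed} (3) and \ref{monodromy} complete the proof of (2).

For the remaining parts, suppose that $c\ge1$, and let $u:U\to W$ be the open inclusion. There is a triangle
\begin{equation}\label{tri}
u_!L[n]\to\cS[d]\to(\cS\otimes\CC_B)[d]\to,
\end{equation}
whose third term lies in $\pD^{\le-e}$ by Lemma \ref{closed} (2). By Lemma \ref{closed} (3) and the Key Lemma, the first arrow is an isomorphism near a general point of any component of $B$ of dimension $n-c$.

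Assume (a). Then $U$ is simply connected, so $L$ is constant, and we have a second triangle
\[\CC_B[n-1]\to u_!L[n]\to\CC_W[n]\to\]
whose first term lies in $\pD^{\le1-c}$. Since $e\ge c$, the two triangles give
\[\cP^{d+m}\cong\pH^m(u_!L[n])\cong\pH^m(\CC_W[n])\quad\text{for all }m>1-c.\]
This proves (b) and the vanishing in (4). If $c<\infty$, then near a general point of a component of $B$ of dimension $n-c$, we have
\[\cP^{d+1-c}\cong\pH^{1-c}(u_!L[n])\cong\pH^{1-c}(\CC_B[n-1])=\CC_B[n-c]\neq0.\]
This finishes (4).

Clearly (b) implies (c), and (c) implies (d) because $\LC{d}{I}{R}\ne0$. Assume (d). The nonzero $D$-module $\LC{0}{\m}{\LC{d}{I}{R}}$ is a sum of copies of $E$, so $E$ is a $D$-submodule of $\LC{d}{I}{R}$. By (2), we have $c\ge1$, and this submodule does not lie in the unique maximal submodule. It is therefore all of $\LC{d}{I}{R}$, and $\cP^d=\CC_W[n]$. Suppose that $c=1$. Near a general point of a divisor in $B$, the complex $\cS[d]\cong u_!L[n]$ is perverse, since $B$ is a smooth divisor there. Then $\cP^d$ has zero stalk at that point, a contradiction. Thus (d) implies (a).

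It remains to find the action of $G$, now possibly disconnected, when $c\ge2$. Choose a maximal compact subgroup $\widetilde K$ of $G$ with $\widetilde K\cap G^\circ=K$, and take the norm to be $\widetilde K$-invariant. Then $\widetilde K$ acts on $X$ by conjugation. Every step leading to \eqref{k4} is $\widetilde K$-equivariant, except that $a\in\widetilde K$ multiplies the orientation used in \eqref{k2} by $\det(\Ad a|_\s)=\det(\Ad a|_\g)$.

By Lemma \ref{monodromy}, $\h=0$. So on $U\cap O$ the complex $\cT_0$ is the constant sheaf, generated by the invariant section $1\in H^0_c(X(\xi,s_0))$. Hence $\widetilde K$ acts on the line $H^{-n}(W,\cP^d)$ by $\det\g$. The same computation with $X$ a point shows that it acts trivially on the corresponding line for $\LC{n}{\m}{R}$. Since $\DR$ and $\Phi$ are compatible with linear automorphisms of $V$, the group $\widetilde K$ acts by $\det\g$ on the line $\Hom_D(\LC{n}{\m}{R},\LC{d}{I}{R})$. So does $G$, in which $\widetilde K$ is Zariski dense. Evaluation gives the isomorphism in (3), and the socle of $\LC{n}{\m}{R}$ is $\det V$.
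\end{proof}

The same triangle identifies the modules in a range that can extend well past $d-c+1$.

\begin{cor}\label{duality}
Suppose that $k=\CC$ and $2\le c<\infty$, and let $J\subseteq\CC[W]$ be the ideal of $B$. For $2\le j<e$, the Fourier transform of $\LC{d+1-j}{I}{R}$ is the holonomic dual of $\LC{j}{J}{\CC[W]}$.

In particular, if all nonzero closed orbits have the same dimension, then the set of $i$ with $2\le i\le d-1$ and $\LC{i}{I}{R}\ne0$ is stable under $i\mapsto d+1-i$.
\end{cor}

\begin{proof}
For $j<e$, \eqref{tri} gives $\cP^{d+1-j}\cong\pH^{1-j}(u_!\CC_U[n])$. This is the Verdier dual of $\pH^{j-1}(Ru_*\CC_U[n])$, which is $\DR(\LC{j}{J}{\CC[W]})$ for $j\ge2$. In the last statement, $e=d$ and $B$ is the nullcone of $W$. That nullcone is the complex conjugate of $N$, so it has the same nonvanishing indices.
\end{proof}

\begin{rem}[Sharpness]\label{sharp}
Given $1\le i<d$, let the multiplicative group act on $R=k[x_1,\dots,x_{d-i+1},y_1,\dots,y_i]$ with weight $1$ on each $x_a$ and weight $-1$ on each $y_b$. Then $\dim R^G=d$ and $I=(x)\cap(y)$. By the Mayer--Vietoris sequence, $M=\LC{i}{(y)}{R}$ is a $D$-submodule of $\LC{i}{I}{R}$. Its associated prime $(y)$ has dimension $d-i+1$, and $\LC{d-i+1}{\m}{M}\cong E$. So neither bound in Main Theorem \ref{main} (1) can be improved.
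\end{rem}

\section{Proof of the Main Theorem in Prime Characteristic}\label{proofp}

We now assume Hypothesis \ref{hyp} with $k$ of characteristic $p>0$. We may assume that $G$ is connected, and we replace $I$ by its radical.

\begin{thm}[{\cite[Theorem 2.16]{LSW}}]\label{lsw}
Let $I$ be a homogeneous ideal in a standard graded polynomial ring $R$ of dimension $n$ over a field of prime characteristic. The $D$-module $\LC{i}{I}{R}$ has a composition factor with support $\{\m\}$ if and only if the Frobenius action on $[\LC{n-i}{\m}{R/I}]_0$ is not nilpotent.
\end{thm}

\begin{rem}[Artin--Schreier theory]\label{AS}
Let $Y$ be a projective variety over $k$. The Artin--Schreier sequence shows that the \'etale cohomology group $H^j(Y,\FF_p)$ vanishes exactly when Frobenius is nilpotent on $H^j(Y,\mathcal{O}_Y)$. Thus $\PP^m$ has the $\FF_p$-cohomology of a point, and comparing $\PP^m$ with $\PP^{m-1}$ gives $H^*_c(\mathbb{A}^m,\FF_p)=0$ for $m>0$. By proper base change, $H^*_c(Y',\FF_p)=0$ whenever a variety $Y'$ has a morphism whose nonempty reduced fibers are affine spaces of positive dimension.
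\end{rem}

\begin{lem}\label{acyclic}
If $G$ is not a torus, then the projective variety $\PP(N)$ has the \'etale $\FF_p$-cohomology of a point.
\end{lem}

\begin{proof}
Let $G_+$ be the unipotent radical of a Borel subgroup, and put $N_+=N\cap V^{G_+}$. The fixed locus of $G_+$ in $\PP(N)$ is $\PP(N_+)$. By Rosenlicht's theorem \cite{Ros56} and Noetherian induction, its complement has a finite stratification by $G_+$-stable subvarieties that admit geometric quotients. The fibers of these quotients are orbits of positive dimension of a connected unipotent group, so they are affine spaces \cite{Ros63}. Remark \ref{AS} now gives
\[H^*(\PP(N),\FF_p)\cong H^*(\PP(N_+),\FF_p).\]

Let $\lambda$ be the sum of the positive coroots. It acts on $V$ nontrivially and with determinant one, so its largest weight is positive. A nonzero vector $v_0$ of that weight is fixed by $G_+$. All weights of the maximal torus on $V^{G_+}$ are dominant, so $\lim_{t\to0}\lambda(t)v$ exists for each $v\in V^{G_+}$. Moreover, $v$ lies in $N$ if and only if this limit does. Adding a multiple of $v_0$ to $v$ does not change the limit. Hence $\PP(N_+)$ is a projective cone with vertex $[v_0]$. Projection from the vertex makes the complement of $[v_0]$ an $\mathbb{A}^1$-bundle, and Remark \ref{AS} applies once more.
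\end{proof}

\begin{mainp}\label{mainp}
Assume Hypothesis \ref{hyp}, with $k$ of characteristic $p>0$. Then $\LC{i}{I}{R}$ has a $D$-module composition factor supported only at $\m$ if and only if $i=d$, the group $G^\circ$ is a torus, and $c\ge1$. In particular, $\m$ is not associated to $\LC{i}{I}{R}$ for $i<d$, nor for any $i$ if $G^\circ$ is not a torus.
\end{mainp}

\begin{proof}
First suppose that $G$ is not a torus. By Lemma \ref{acyclic}, the reduced variety $\PP(N)$ is nonempty and connected, so $[\LC{j}{\m}{R/I}]_0=0$ for $j\le1$. For $j\ge2$, this space is $H^{j-1}(\PP(N),\mathcal{O})$, on which Frobenius is nilpotent by Lemma \ref{acyclic} and Remark \ref{AS}. Now apply Theorem \ref{lsw}.

Next suppose that $G$ is a torus of rank $r$, with weights $\alpha_1,\dots,\alpha_n$ on $V$. View these as linear forms on the space $\RR^r$ of real cocharacters; they have no common zero but $0$. By the Hilbert--Mumford criterion, $I$ is the Stanley--Reisner ideal of the nerve $\Delta$ of the family of open sets $\{\alpha_a>0\}$. So $\Delta$ is homotopy equivalent to $\RR^r\setminus\Lambda$, where $\Lambda$ is the convex cone on which every $\alpha_a$ is nonpositive. Hochster's formula \cite[Theorem 5.3.8]{BH} gives
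\[[\LC{j}{\m}{R/I}]_0\cong\widetilde H^{j-1}(\Delta;k),\]
and Frobenius is injective on this space because $R/I$ is $F$-pure.

If $\Lambda$ contains some $\lambda\ne0$, then $\RR^r\setminus\Lambda$ is star-shaped about $-\lambda$, so all these groups vanish. In this case, no vector with all coordinates nonzero has a closed orbit, so $c=0$. If $\Lambda=0$, all such vectors have closed orbits of dimension $r$, so $c\ge1$ and $d=n-r$. Then $\Delta$ has the cohomology of an $(r-1)$-sphere, and the group above is nonzero exactly for $j=n-d$. Theorem \ref{lsw} gives the equivalence in both cases.

The final statement follows because $\LC{0}{\m}{\LC{i}{I}{R}}$ is a $D$-submodule of $\LC{i}{I}{R}$.
\end{proof}

\end{document}
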